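# Complete asymptotic expansions for joint moments of derivatives of circular β-ensemble characteristic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis, Gunes, Keating and Wei found the leading asymptotics of the joint moments of derivatives of CUE characteristic polynomials with positive real exponents. We prove an expansion to all orders in 1/N, for every β > 0, allowing negative and complex exponents. The range of exponents is optimal for β ≥ 1. For the real characteristic polynomial, the suitably normalised expansion is even in N + p/β, where p is the sum of the exponents. This gives the first correction term explicitly.

## 1. Results

Fix $\beta>0$ and put $b=\beta/2$. The circular β-ensemble $\mathbb P_N$ has density $Q_N^{-1}\Delta_\circ(\theta)^\beta$ on $(-\pi,\pi]^N$, where
$$\Delta_\circ(\theta)=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|,\qquad Q_N=(2\pi)^N\frac{\Gamma(1+bN)}{\Gamma(1+b)^N}.$$
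The case $\beta=2$ is the CUE. The characteristic polynomial and its real version are
$$V(t)=\prod_{j=1}^N\big(1-e^{i(\theta_j-t)}\big),\qquad Z(t)=\prod_{j=1}^N2\sin\frac{\theta_j-t}{2}.$$
For $X\in\{Z,V\}$ and $\mathbf p=(p_0,\dots,p_n)$, set
$$M_N^X(\mathbf p)=\mathbb E_N\prod_{k=0}^n|X^{(k)}(0)|^{p_k},\qquad p=\sum_kp_k,\qquad d=\sum_kkp_k .$$

### Previous work

- Assiotis, Gunes, Keating and Wei [1] proved that $N^{-p^2/4-d}M_N^X(\mathbf p)$ converges for $\beta=2$ and nonnegative real exponents. They raised the problem for general β. The case $X=Z$, $n=1$ is due to Assiotis, Keating and Warren [2].
- For general β, Assiotis, Gunes and Soor [3] proved convergence for $X=Z$, $n=1$.
- Bothner and Wei [4] extended [1] to the circular Jacobi ensemble with $\beta=2$. For $X=Z$, $n=1$ they also allow complex $p_1$ with positive real part.
- For general β, Li and Valkó [5] constructed the microscopic limit of the characteristic polynomial, and Assiotis and Najnudel [6] proved uniform moment bounds for it. These results give a route to the leading term for nonnegative exponents, and I do not claim that case as new.
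- Chhaibi, Méliot, Najnudel and Nikeghbali [7] obtained Fisher–Hartwig asymptotics for all β with power-saving errors. Their formula concerns points separated beyond the microscopic scale, without derivatives.
- Finite-size corrections for correlation functions at special values of β are studied in [8, 9]. They motivate the evenness statement below.

To my knowledge, no lower-order term was known when a derivative carries a non-integer exponent, even for the CUE.

### New results

For real $q$ and large $N$, define $A_N(q)>0$ by
$$\frac{A_{N+1}(q)}{A_N(q)}=\frac{\Gamma(1+bN)\,\Gamma(1+q+bN)}{\Gamma(1+q/2+bN)^2},\qquad N^{-q^2/(2\beta)}A_N(q)\to1 .\tag{1}$$
For $q>-1$ this is a constant multiple of $\mathbb E_N|Z(0)|^q$. Stirling's series gives a complete expansion
$$A_N(q)\sim N^{q^2/(2\beta)}\Big(1+\frac{q^2}{2\beta}\Big(\frac{1+q}{\beta}-\frac12\Big)\frac1N+\cdots\Big).\tag{2}$$
Throughout, $\sim$ denotes an asymptotic expansion to all orders. Let
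$$\Omega^Z=\{\mathbf p\in\mathbb R^{n+1}:\ p_0>-1,\ \ p_k>-\min(1,\beta)\text{ for }k\ge1\}.$$
Let $\Omega^V$ be the interior of the set of real $\mathbf p$ for which $M_N^V(\mathbf p)<\infty$ for all large $N$.

**Theorem 1.** Let $\beta>0$ and $n\ge0$.

(a) If $X\in\{Z,V\}$ and $\mathbf p\in\mathbb C^{n+1}$ has $\operatorname{Re}\mathbf p\in\Omega^X$, then
$$M_N^X(\mathbf p)\sim N^{p^2/(2\beta)+d}\sum_{k\ge0}c_k^X(\mathbf p)N^{-k}.$$
For real $\mathbf p$ we have $c_0^X(\mathbf p)>0$.

(b) For real $\mathbf p\in\Omega^Z$,
$$M_N^Z(\mathbf p)\sim A_N(p)\Big(N+\frac p\beta\Big)^{d}\sum_{k\ge0}a_k(\mathbf p)\Big(N+\frac p\beta\Big)^{-2k}.$$
In particular,
$$\frac{c_1^Z}{c_0^Z}=\frac{p^2}{2\beta}\Big(\frac{1+p}\beta-\frac12\Big)+\frac{pd}\beta .$$

(c) We have $\Omega^Z\subset\Omega^V$. If $\mathbf p$ is real and some $p_k\le-1$, then $M_N^Z(\mathbf p)=\infty$ for all large $N$.

Thus the range for $Z$ is optimal when $\beta\ge1$. The range for $V$ is optimal, up to its boundary, for every β. I do not claim optimality for $Z$ when $\beta<1$. The theorem includes total exponents $p\le-1$, for which the Hua–Pickrell probability measures used in [1–4] do not exist.

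As a check on (b), Winn's exact CUE formula [10] can be written, with $M=N+1$, as
$$4\pi\,\mathbb E_N|Z(0)Z'(0)|=(M^2-1)\Big(\frac{M+1}{M-1}\Big)^M-5M^2+1 .$$
The right side is even in $M$.

Theorem 1 follows from a general statement that requires no continuity.

**Theorem 2.** Let $p,c\in\mathbb R$. Let $F:\mathbb R^{n+1}\to\mathbb R$ be Borel, with $F(su)=|s|^pF(u)$ for $s\neq0$. Put $J_N=\big((N+c)^{-k}Z^{(k)}(0)\big)_{k=0}^n$. Suppose that $\mathbb E_N|F(J_N)|^{r}\le N^{C}$ for some $r>1$, some $C$ and all large $N$.

Then $\mathbb E_NF(J_N)/A_N(p)$ has a complete expansion in nonnegative integer powers of $(N+p/\beta)^{-1}$. If $c=p/\beta$, only even powers occur.

**Method.** We couple consecutive values of $N$ by interlacing. For finite measures this coupling is due to Neretin [11] and Assiotis–Najnudel [12]; for infinite measures at $\beta=2$, see [13]. The main algebraic observation is that the reflection $N+p/\beta\mapsto-(N+p/\beta)$ exchanges adding and removing a point (§3). This gives even expansions for smooth functionals (§4). Integration by parts, as in Malliavin calculus, removes the smoothness assumption (§5). Points very close to the origin are integrated separately (§6).

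## 2. Preliminaries

The letter $L$ denotes a large integer comparable to $N$. A quantity is *negligible* if it is $O(L^{-K})$ for every $K$.

Let $\tau=\tau_N=(N+c)^{-e}$ with $e\in\{1,2\}$. A quantity is *almost polynomial in $\tau$* on a range of $N$ if, for every $K$, it is within $O(L^{-K})$ of a polynomial in $\tau_N$ on that range. The degree may depend on $K$ but not on $L$. The coefficients may depend on $K$ and $L$.

The next lemma is a form of Campanato's argument.

**Lemma 1.** If a sequence $a_N$ is almost polynomial in $\tau$ on $L\le N\le4L$, then it has a complete expansion in nonnegative powers of $\tau_N$.

*Proof.* Take $K=e(K'+\frac12)$ with $K'\in\mathbb N$, and let $P_L$ be the approximating polynomials. Then $P_L-P_{2L}=O(L^{-K})$ at $\tau_N$ for $2L\le N\le4L$. Lagrange interpolation at nodes of spacing $\asymp L^{-e}$ shows that the $k$-th coefficients differ by $O(L^{ek-K})$.

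Sum over dyadic $L$. For $k\le K'$, the $k$-th coefficient is $c_k+O(L^{ek-K})$ for a constant $c_k$. For $k>K'$, it is $O(L^{ek-K})$. Hence $a_N=\sum_{k\le K'}c_k\tau_N^k+O(N^{-K})$. ∎

Morris's integral (see [14, Chapter 4]) states that, for $q>-1$ and $s\in\mathbb R$,
$$\mathbb E_N\big[|Z(0)|^qe^{s\operatorname{Im}\log V(0)}\big]=\prod_{j=0}^{N-1}\frac{\Gamma(1+bj)\Gamma(1+q+bj)}{|\Gamma(1+bj+(q+is)/2)|^2}.\tag3$$
Here $\log V$ is the sum of the principal logarithms of the factors.

If we single out $\theta_1,\dots,\theta_m$ and factor $Z=Z_{\rm in}Z_{\rm out}$ accordingly, then for any integrable or nonnegative $G$,
$$\mathbb E_NG=\frac{Q_{N-m}}{Q_N}\int\Delta_\circ(\theta_1,\dots,\theta_m)^\beta\,\mathbb E_{N-m}\Big[G\prod_{i\le m}|Z_{\rm out}(\theta_i)|^\beta\Big]d\theta_1\cdots d\theta_m.\tag4$$

**Lemma 2.**

(i) Outside an event of negligible probability, every arc $I$ contains $N|I|/2\pi+O(\log^2N)$ points. We call such configurations *rigid*.

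(ii) For $\delta\le1$, the probability that $[-\delta/N,\delta/N]$ contains at least $m$ points is at most $C_m\delta^m$.

(iii) For every $k>0$, $\mathbb E_N\|Z\|_\infty^k$ is polynomially bounded in $N$.

*Proof.* (i) The function $\operatorname{Im}\log V(t)$ has slope $-N/2$ and jumps by $\pi$ at each point. Use (3) with $q=0$, $s=\pm1$, rotation invariance and Markov's inequality. Outside a negligible event, $|\operatorname{Im}\log V(2\pi k/N)|\le\log^2N$ for all $k$. Monotonicity of counts in the arc gives the claim.

(ii) By (4) and Hölder's inequality, the probability is at most
$$C_mN^{m-bm}(\delta/N)^{m+bm(m-1)}\,\mathbb E_{N-m}|Z(0)|^{m\beta}.$$
The last factor is $O(N^{bm^2})$, so the powers of $N$ cancel.

(iii) By Bernstein's inequality, $|Z|\ge\|Z\|_\infty/2$ on an arc of length $1/N$. Integrate $|Z|^k$ over the circle and use (3). ∎

## 3. Adding and removing a point

Fix $q\in\mathbb R$ and take $N$ large. On unordered configurations define
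$$\mu_N=\mu_N^q=A_N(q)^{-1}|Z(0)|^q\,\mathbb P_N .$$
This measure is infinite when $q\le-1$. Write
$$\hat Z=Z/Z(0),\qquad x_j=\cot\frac{\theta_j}2,\qquad c_j(t)=\cot\frac{\theta_j-t}2,\qquad\kappa=bN+1+\frac q2 .$$

**Lemma 3.** Consecutive measures $\mu_N$ have couplings in which the $x$-coordinates interlace and both conditional laws are probability kernels. Starting from $N$ points, the down step and the up step produce functions $Z^-$ and $Z^+$ satisfying
$$\frac{\hat Z^-(t)}{\hat Z(t)}=\cos\frac t2+\sin\frac t2\sum_j\eta_jc_j(t),\qquad
\frac{\hat Z^+(t)}{\hat Z(t)}=\cos\frac t2-\sin\frac t2\Big(u+\sum_jv_jc_j(t)\Big).$$
Here $\eta$ is Dirichlet$(b,\dots,b)$, $v_j=G_j/G_0$, and $u=S(1+\sum v_j)$. The variables $G_1,\dots,G_N$ are Gamma$(b)$, $G_0$ is Gamma$(bN+q+1)$, and $S$ has density proportional to $(1+s^2)^{-\kappa}$. The variables $\eta,G_0,\dots,G_N,S$ are independent of each other and of the configuration.

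*Proof.* Let $\Delta$ denote the absolute Vandermonde determinant. On ordered $x$, the density of $\mu_N$ is
$$K_N\,\Delta(x)^\beta\prod_j(1+x_j^2)^{b-\kappa},\qquad K_N=\frac{N!\,2^{bN(N-1)+N(1+q)}}{Q_NA_N(q)}.$$
Given $y_1<\dots<y_{N+1}$, let $x$ be the zeros of $\sum_j\eta_j/(z-y_j)$. The Dixon–Anderson formula [14, §4.2] says that $x$ has density
$$\frac{\Gamma(b(N+1))}{\Gamma(b)^{N+1}}\,\Delta(x)\Delta(y)^{1-\beta}\prod_{i,j}|x_i-y_j|^{b-1}$$
on the interlacing region. Multiply this by $\mu_{N+1}(dy)$.

Put $\Pi_x(z)=\prod_j(z-x_j)$. For fixed $x$, the interlacing $y$ correspond bijectively to $(u,v)\in\mathbb R\times(0,\infty)^N$ through
$$\frac{\Pi_y(z)}{\Pi_x(z)}=z-u-\sum_jv_j\frac{1+x_jz}{z-x_j}.$$
Taking residues, and evaluating at $z=\sqrt{-1}$, gives
$$\prod_{i,j}|x_i-y_j|=\Delta(x)^2\prod_jv_j(1+x_j^2),\qquad\frac{\prod(1+y_j^2)}{\prod(1+x_j^2)}=u^2+\Big(1+\sum v_j\Big)^2 .$$
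Passing through the coefficients of $\Pi_y$ gives the Jacobian $\Delta(y)\,dy=\Delta(x)\prod(1+x_j^2)\,du\,dv$. The joint density of $(x,u,v)$ is therefore
$$K_{N+1}\frac{\Gamma(b(N+1))}{\Gamma(b)^{N+1}}\,\Delta(x)^\beta\prod(1+x_j^2)^{b-\kappa}\;\cdot\;\prod v_j^{b-1}\Big(u^2+\big(1+\textstyle\sum v_j\big)^2\Big)^{-\kappa}.$$
The second factor is proportional to the stated law of $(u,v)$. Its integral is $\pi2^{2-2\kappa}\Gamma(b)^N\Gamma(bN+q+1)/\Gamma(\kappa)^2$. By (1), the $x$-marginal is exactly $\mu_N$.

Finally, put $z=\cot(t/2)$. Then $\hat Z(t)=\sin^N(t/2)\Pi_x(z)$, $c_j(t)=(1+x_jz)/(z-x_j)$, and $z+c_j(t)=(1+z^2)/(z-x_j)$. These identities give both formulas. ∎

Let $\rho=\min_j|\theta_j|$.

**Lemma 4.** For every real $q$ and all sufficiently large $M$, the quantity $\mathbb E_N[|Z(0)|^q\rho^M]$ is polynomially bounded for large $N$.

*Proof.* By interlacing, an up step does not increase $\rho$. So $\mu_N(\rho^M)$ is nonincreasing for $N\ge N_0(q)$. It is finite at $N_0$ if $M\ge|q|N_0$, since there $(2\rho/\pi)^{N_0}\le|Z(0)|\le2^{N_0}$. ∎

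Put $h=(N+q/\beta)^{-1}$ and $\xi_j=hx_j$. Define polynomials by
$$\pi_1(\xi)=\xi,\qquad\pi_{k+1}(\xi)=\tfrac12(h^2+\xi^2)\pi_k'(\xi).$$
Since $c_j'=(1+c_j^2)/2$, we have $h^kc_j^{(k-1)}(0)=\pi_k(\xi_j)$. Our coordinates are
$$w_k=-2h^k(\log|Z|)^{(k)}(0)=\sum_j\pi_k(\xi_j),\qquad k\ge1 .$$
Give $w_k$ *weight* $k$. Let $\delta_k^-$ and $\delta_k^+$ be the increments of $w_k$ in a down step and an up step. Each level uses its own value of $h$.

**Lemma 5 (reflection).** For each $\mathbf k=(k_1,\dots,k_r)$ there is a polynomial $B_{\mathbf k}(h;w)$ in the $w_l$, of weight at most $k_1+\dots+k_r$, such that for large $N$
$$\mathbb E\big[\delta^-_{k_1}\cdots\delta^-_{k_r}\mid\theta\big]=B_{\mathbf k}(h;w),\qquad\mathbb E\big[\delta^+_{k_1}\cdots\delta^+_{k_r}\mid\theta\big]=B_{\mathbf k}(-h;w).$$
Its coefficients are rational in $h$ and are $O(h^{\max(r,2)})$ as $h\to0$.

*Proof.* Write the ratios in Lemma 3, at $t=h\phi$, as
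$$\cos\frac{h\phi}2+\frac{\sin(h\phi/2)}h\sum_{k\ge1}Y_k^\pm\frac{\phi^{k-1}}{(k-1)!}.$$
For a finite real sequence $(s_k)$, put $f=\sum s_k\pi_k$, $f_j=f(\xi_j)$ and $Y^\pm=\sum s_kY_k^\pm$. Then
$$Y^-=\sum\eta_jf_j,\qquad Y^+=-hs_1u-\sum v_jf_j.$$

We compute with formal series in $z$. The identities hold to any fixed order once $N$ is large. The Dirichlet moments give
$$\mathbb E(1-zY^-)^{-bN}=\prod_j(1-zf_j)^{-b}.$$
The Gamma moments give $\mathbb E(1+\sum v_jg_j)^{bN+q}=\prod(1-g_j)^{-b}$ for formal variables $g_j$. Also $\mathbb ES^{2k}=\prod_{l=1}^k\frac{l-1/2}{\kappa-l-1/2}$, so $\mathbb E(1+zS)^{2\kappa-2}=(1+z^2)^{\kappa-1}$. Now
$$1-zY^+=(1+zhs_1S)\Big(1+\sum v_jg_j\Big),\qquad\text{where }\ 1-g_j=\frac{1-zf_j}{1+zhs_1S}.$$
Averaging over $v$ and then over $S$ yields
$$\mathbb E(1-zY^+)^{bN+q}=(1+h^2s_1^2z^2)^{\kappa-1}\prod_j(1-zf_j)^{-b}.$$

The polynomials $1,\pi_1,\pi_2,\dots$ form a basis over $\mathbb R[h^2]$, and $\pi_k(\pm ih)=0$ for $k\ge2$. Expanding $f^l$ in this basis gives
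$$\sum_jf_j^l=N\operatorname{Re}(ihs_1)^l+\ell_l,$$
where $\ell_l$ is linear in $w$, with coefficients polynomial in $s$ and $h^2$. Both generating functions therefore take the form
$$\mathbb E(1-zY^\mp)^{-\alpha}=(1+h^2s_1^2z^2)^{-\alpha/2}\exp\Big(b\sum_{l\ge1}\frac{\ell_lz^l}l\Big),\qquad\alpha=\pm\frac bh-\frac q2 .\tag5$$
Thus $h\mapsto-h$ exchanges the joint moments of the $Y_k^-$ and the $Y_k^+$.

Comparing coefficients in (5) shows that $\mathbb E[Y^-_{k_1}\cdots Y^-_{k_r}]$ has weight at most $\sum k_i$. Its coefficients are polynomials in $h$ divided by $\alpha(\alpha+1)\cdots(\alpha+r-1)$, so they are $O(h^r)$.

Taking logarithmic derivatives gives
$$w_k+\delta_k^\mp=(1\mp h)^{-k}\big(w_k-kY_k^\mp+\Lambda_k(Y_1^\mp,\dots,Y_k^\mp;h^2)\big).$$
Here $\Lambda_k$ is a polynomial of weight at most $k$, with $Y_l$ given weight $l$. Each of its monomials contains $h^2$ or at least two factors $Y_l$.

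Every term of $\delta_k^\mp$ thus contains a factor $h$ or a factor $Y_l$. This proves the symmetry, the weight bound and the bound $O(h^r)$. For $r=1$ the terms of order $h$ cancel, because $\mathbb EY_k^-=w_k/N$. ∎

## 4. Smooth functionals

In §§4–5, fix $q$ and $n\ge2$, and let $L/2\le N\le4L$. Put
$$R=L^{1/(128n^2)},\qquad\mathcal W_s=\{|w_1|\le sR,\ |w_2|\le sR^2\}.$$
We have $w_2=\frac12\sum(h^2+\xi_j^2)$ and $|\pi_k(\xi)|\le C_k(h^2+\xi^2)^{k/2}$. So configurations in $\mathcal W_3$ satisfy $|w_k|\le C_kR^k$ for all $k$, and $\rho\ge L^{-2}$. Lemmas 4 and 5 give
$$\mathbb E_N\big[|Z(0)|^{q'};\mathcal W_3\big]\le L^{C(q')}\quad\text{for every }q'\in\mathbb R,\tag6$$
$$\mathbb E\big[|\delta_k^\pm|^{r}\mid\theta\big]\le C_{k,r}(hR^k)^{r}\quad\text{on }\mathcal W_3.\tag7$$

A *test function of order $a$* is an $L$-dependent sum of terms $\Phi(w_1,\dots,w_n)P(w)$. Here $P$ runs over a fixed finite set of monomials in $w_1,w_2,\dots$. Each $\Phi$ is smooth, vanishes outside $\mathcal W_2$, and satisfies
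$$R^{\operatorname{weight}(P)}\|\partial^\gamma\Phi\|_\infty\le C_\gamma L^{a+|\gamma|/8}\quad\text{for all multi-indices }\gamma .$$

**Proposition 6.** For every test function $f$, the integral $\mu_N(f)$ is almost polynomial in $h^2$. This is uniform in $f$, given $a$, the monomials and the constants $C_\gamma$.

*Proof.* Write $\partial_{\mathbf k}=\partial_{w_{k_1}}\cdots\partial_{w_{k_j}}$. If a polynomial $B$ has weight at most $\sum k_i$, then $B\,\partial_{\mathbf k}f$ has order $a+j/4$. Indeed, a derivative falling on $P$ lowers its weight by $k_i$. A derivative falling on $\Phi$ has $k_i\le n$ and costs at most $R^nL^{1/8}\le L^{1/4}$.

By Lemma 5 we can define a formal series of operators
$$D(h)=1+\sum_{j\ge1}\frac1{j!}\sum_{k_1,\dots,k_j}B_{\mathbf k}(h;w)\partial_{\mathbf k}=1+\sum_{k\ge2}h^kD_k ,$$
and $D_k$ raises the order by at most $k/4$.

*One step.* We claim that, for each $r$,
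$$\mu_{N\mp1}(f)=\sum_{k<r}(\pm h)^k\mu_N(D_kf)+O(L^{C+a-3r/4}),\tag8$$
where $D_0=1$, $D_1=0$, and $C$ depends only on $q$ and β.

By Lemma 3, the left side is $\int\mathbb E[f(w+\delta^\mp)\mid\theta]\,d\mu_N$. For the contribution from outside $\mathcal W_3$, disintegrate the coupling in the opposite direction. That contribution is at most $O(L^a)\mu_{N\mp1}(\mathcal W_2)$ times the largest probability that one step from $\mathcal W_2$ leaves $\mathcal W_3$. It is negligible by (6) and (7).

On $\mathcal W_3$, apply Taylor's formula. For $\mathbf k$ of length $r$,
$$R^{k_1+\dots+k_r}|\partial_{\mathbf k}f(w')|\lesssim L^{a+r/4}\Big(1+\max_l|w'_l|/R^l\Big)^{O(1)},$$
with the maximum over the variables occurring in $f$. By (7), the expected remainder is $O(L^{a-3r/4})$. Expanding each $B_{\mathbf k}$ in $h$ and integrating with (6) proves (8).

*Solving the recursion.* Define $T(h)=\sum h^kT_k$ by $T_0=1$ and
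$$D(h)\,T\Big(\frac h{1-h}\Big)=T(h).\tag9$$
The coefficient of $h^{k+1}$ expresses $kT_k$ as a linear combination of the $T_j$ with $j<k$ and the $D_lT_j$ with $l\ge2$, $l+j\le k+1$. So $T$ exists, and by induction $T_k$ raises the order by at most $k/2$. The same holds for the coefficients $U_k$ of $T(h)^{-1}$.

Put $\nu_N^\pm(f)=\sum_{k<r}(\pm h)^k\mu_N(T_kf)$. The value of $h$ at level $N\mp1$ is $h/(1\mp h)$. Hence (8), together with (9) at $\pm h$, gives
$$\nu^\pm_{N\mp1}(f)=\nu_N^\pm(f)+O(L^{C+a-r/2}).$$
Sum this over $N$, apply it to each $U_kf$, and use $T(h)T(h)^{-1}=1$. For both signs we obtain
$$\mu_N(f)=\sum_{k<r}(\pm h)^k\nu_L^\pm(U_kf)+O(L^{C+1+a-r/2}).\tag{10}$$

*Evenness.* The two polynomials in (10) agree up to the stated error throughout the range of $N$. Lagrange extrapolation to $h=0$ gives
$$\nu_L^+(f)-\nu_L^-(f)=O(L^{C+1+a-r/2}).$$
This holds for every test function, so we may apply it to $U_kf$, which has order $a+k/2$. Averaging the two versions of (10) then cancels the odd powers up to $O(L^{C+1+a-r/2})$. Since $r$ is arbitrary, the proposition follows. ∎

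## 5. Measurable functionals

Let $\tau$ be $h$ or $h^2$. Let $\lambda,e_1,\dots,e_n$ be real-analytic functions of $\tau$ near $0$, with $\lambda(0)=1$ and $e_k(0)=0$. Set
$$\omega_k=\lambda(\tau)^kw_k+e_k(\tau),\qquad1\le k\le n.\tag{11}$$

**Proposition 7.** Let $P$ be a monomial. Let $\Phi=\Phi_L$ be a Borel function on $\mathbb R^n$, bounded by $L^{a}$ and supported in $\{|\omega_k|\le R^k/2\text{ for all }k\le n\}$. Then $\mu_N(\Phi(\omega)P(w))$ is almost polynomial in $\tau$. This is uniform in $\Phi$, and in $e_k$ ranging over a bounded set of holomorphic functions on a fixed disc.

*Proof.* Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_L=\chi(w_1/R)\chi(w_2/R^2)$. Then $\chi_L=1$ wherever $\Phi(\omega)\neq0$.

*Vector fields.* For $k\le n$, put $g=\pi_k'$ and
$$\mathcal V_k=\sum_j(h^2+\xi_j^2)g(\xi_j)\,\partial_{\xi_j}.$$
The density of $\mu_N$ is proportional to $\Delta(\xi)^\beta\prod(h^2+\xi_j^2)^{b-\kappa}$, which lies in $W^{1,1}_{\rm loc}(\mathbb R^N)$. So $\mu_N(\mathcal V_kG)=-\mu_N(G\operatorname{div}_k)$ for smooth, symmetric, compactly supported $G$, where
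$$\operatorname{div}_k=\sum_j\big[(h^2+\xi_j^2)g'(\xi_j)-q\xi_jg(\xi_j)\big]+\beta\sum_{i<j}(h^2+\xi_i\xi_j)\frac{g(\xi_i)-g(\xi_j)}{\xi_i-\xi_j}.$$
Expand this in power sums, and then in the $w_l$. Every factor $N$ is accompanied by a factor $h$. Hence $\operatorname{div}_k$ is a polynomial in $w$ of weight at most $k$, with bounded coefficients. Similarly,
$$\Sigma_{kl}:=\mathcal V_kw_l=\sum_j(h^2+\xi_j^2)\pi_k'(\xi_j)\pi_l'(\xi_j)$$
has weight at most $k+l$ and bounded coefficients.

*Nondegeneracy.* The determinant $\sigma=\det(\Sigma_{kl})_{k,l\le n}$ has weight at most $\ell=n(n+1)$. By the Cauchy–Binet formula, with a positive constant depending only on $n$,
$$\sigma=\text{const}\cdot\sum_{|I|=n}\Delta(\xi_I)^2\prod_{j\in I}(h^2+\xi_j^2).$$
A rigid configuration has a point in each arc $[2kR/N,(2k+1)R/N]$, $1\le k\le n$. The corresponding $\xi_j$ have sizes and mutual distances $\asymp1/R$, so $\sigma\gtrsim R^{-\ell}$.

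Thus $\chi^*=1-\chi(R^{\ell+1}\sigma)$ equals $1$ on rigid configurations. The non-rigid part of $\mathcal W_2$ has negligible $\mu_N$-measure, by Cauchy–Schwarz, (6) and Lemma 2(i). So $\chi^*$ may be inserted or removed below at negligible cost.

*Fourier decay.* The fields $\mathcal U_l=\sigma^{-1}\sum_k\operatorname{adj}(\Sigma)_{lk}\mathcal V_k$ satisfy $\mathcal U_lw_k=\mathbf 1_{k=l}$ for $k,l\le n$. Apply their adjoints repeatedly to $\chi_L\chi^*P$. The result is a sum of products of polynomials in $w$, powers of $\sigma^{-1}$, and derivatives of the cutoffs.

Each application raises the weight by at most $2\ell+n$. It also introduces at most two factors equal to $\sigma^{-1}$ or $R^{\ell+1}$. Each application therefore costs at most a constant times $R^{4\ell+n+2}\le L^{1/16}$. Integrating by parts $r$ times gives
$$\big|\mu_N\big(e^{i\langle s,\omega\rangle}\chi_L\chi^*P\big)\big|\le C_rL^{C}\big(L^{1/16}/|s|\big)^r,\qquad s\in\mathbb R^n,\tag{12}$$
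with $C$ independent of $r$.

*Smoothing.* Choose a real Schwartz function $\psi$ whose Fourier transform equals $1$ on the unit ball. Put $\tilde\Phi=\Phi*\big(L^{n/8}\psi(L^{1/8}\,\cdot)\big)$. The Fourier transform of $\Phi-\tilde\Phi$ is bounded by a fixed power of $L$ and vanishes for $|s|\le L^{1/8}$. By (12) and Fourier inversion, the difference
$$\mu_N(\Phi(\omega)P)-\mu_N(\tilde\Phi(\omega)\chi_LP)$$
is negligible.

Finally, expand $\tilde\Phi(\omega)\chi_LP$ in $\tau$ at fixed $w$, using (11). Since $\|\partial^\gamma\tilde\Phi\|_\infty\le C_\gamma L^{a+|\gamma|/8}$, its $j$-th $\tau$-derivative is a test function of order $a'+j/4$. This is uniform for small $\tau$, and $a'$ is independent of $j$. The Taylor remainder after $r$ terms integrates to $O(L^{C+a'-3r/4})$. Proposition 6 applies to each coefficient. ∎

## 6. Proof of Theorem 2

We may assume $n\ge2$. Let $L\le N\le4L$, and put
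$$h=(N+p/\beta)^{-1},\qquad\varepsilon=(N+c)^{-1},\qquad\lambda=\varepsilon/h.$$
Let $\tau=h^2$ if $c=p/\beta$, and $\tau=h$ otherwise. Then $\lambda$ and $\varepsilon^2$ are analytic in $\tau$.

Fix $K$. By Lemma 1, it suffices to approximate $\mathbb E_NF(J_N)/A_N(p)$ within $O(L^{-K})$ by a polynomial in $\tau$ of bounded degree. By the hypothesis and Hölder's inequality, there is $K_1>0$ for which two operations are harmless:

- discarding an event of probability $O(L^{-K_1})$;
- multiplying the integrand by $1+O(L^{-K_1})$.

**Step 1: finding a gap.** Order the points by absolute value and put $\phi_j=\theta_j/\varepsilon$. Define
$$g_m(\phi)=\frac{Z(\varepsilon\phi)}{\prod_{i\le m}\varepsilon(\phi_i-\phi)},\qquad\omega_k^{(m)}=-2(\log|g_m|)^{(k)}(0)=2(k-1)!\sum_\zeta\zeta^{-k}.$$
The sum runs over all zeros of $g_m$, and is taken symmetrically when $k=1$. On rigid configurations, summation by parts gives
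$$|\omega_1^{(m)}|\lesssim|\phi_{m+1}|^{-1}\log^2L,\qquad2\phi_{m+1}^{-2}\le\omega_2^{(m)}\lesssim(1+\phi_{m+1}^{-2})\log^2L.\tag{13}$$

Fix an integer $m_0$ with $R^{-m_0/5}\le L^{-K_1}$, and put $R_m=R^{1/2-m/(4m_0)}$. For $0\le m\le m_0$, define the disjoint events
$$E_m=\big\{\omega_2^{(i)}>R_i^2\text{ for }0\le i<m,\quad\omega_2^{(m)}\le R_m^2,\quad|\omega_1^{(m)}|\le R_m\log^3L\big\}.$$
On rigid configurations, the last condition follows from the preceding one by (13). A rigid configuration outside $\bigcup E_m$ therefore has $\omega_2^{(m_0)}>R^{1/2}$, and hence $|\phi_{m_0+1}|\le R^{-1/5}$. By Lemma 2, the complement of $\bigcup E_m$ can be discarded. From now on fix $m\le m_0$.

**Step 2: separating the inner points.** Single out any $m$ labelled points, and use them to define $g=g_m$ and $\omega=(\omega_k^{(m)})_{k\le n}$. Let $\mathcal S\subset\mathbb R^m\times\mathbb R^n$ be the set of $(\boldsymbol\phi,\omega)$ satisfying
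$$|\phi_1|<\dots<|\phi_m|,\qquad\omega_2+2\sum_{i<l\le m}\phi_l^{-2}>R_i^2\quad(0\le i<m),$$
$$|\omega_1|\le R_m\log^3L,\qquad|\omega_k|\le(k-1)!\,R_m^k\quad(2\le k\le n).$$
This set depends on $L$ but not on $N$. For actual configurations, the bounds with $k\ge3$ follow from the bound with $k=2$.

Membership in $\mathcal S$ forces $|\phi_i|\le2/R_{m-1}$ for $1\le i\le m$, and $|\zeta|\ge1/R_m$ for every zero of $g$. So membership holds exactly when $E_m$ holds and the chosen points are the $m$ nearest to $0$, in order.

Let $H(\boldsymbol\phi,\omega)$ be the value of $F$ on the derivatives of orders $0,\dots,n$ at $\phi=0$ of
$$\prod_{i\le m}(\phi_i-\phi)\cdot\exp\Big(-\frac12\sum_{k\le n}\frac{\omega_k\phi^k}{k!}\Big).$$
The function $H$ does not depend on $N$. Homogeneity gives $F(J_N)=\varepsilon^{mp}|g(0)|^pH(\boldsymbol\phi,\omega)$.

Put $q=p+m\beta$. Then
$$(N-m)+q/\beta=N+p/\beta,$$
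so the outer points, taken with the measure $\mu^q_{N-m}$, have the same parameter $h$. Let $w$ be their coordinates. With $\operatorname{sinc}x=\sin x/x$, we have
$$g(\phi)=Z_{\rm out}(\varepsilon\phi)\prod_{i\le m}\operatorname{sinc}\frac{\varepsilon(\phi_i-\phi)}2.$$
Hence $\omega$ and $w$ are related as in (11), uniformly for $\boldsymbol\phi\in[-1,1]^m$. Formula (4) now gives
$$\frac{\mathbb E_N[F(J_N);E_m]}{A_N(p)}=\mathcal K_N\int_{[-1,1]^m}\Delta(\boldsymbol\phi)^\beta\,\Theta(\varepsilon^2,\boldsymbol\phi)\;\mu_{N-m}^q\Big((\mathbf 1_{\mathcal S}H)(\boldsymbol\phi,\omega)\prod_{i\le m}\hat Z_{\rm out}(\varepsilon\phi_i)^\beta\Big)\,d\boldsymbol\phi.\tag{14}$$
Here $\Theta$ is a product of powers of sinc functions, analytic in $\varepsilon^2$ uniformly in $\boldsymbol\phi$, and
$$\mathcal K_N=\varepsilon^{m+mp+bm(m-1)}\frac{N!}{(N-m)!}\frac{Q_{N-m}}{Q_N}\frac{A_{N-m}(q)}{A_N(p)}.$$

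Comparing consecutive values of $N$ by means of (1) shows that
$$N\frac{Q_{N-1}}{Q_N}\frac{A_{N-1}(p+\beta)}{A_N(p)}=\text{const}\cdot\frac{\Gamma(bN+p+1)}{\Gamma(bN)}.$$
Iterating, with $q_i=p+i\beta$,
$$\mathcal K_N=\text{const}\cdot\prod_{i=0}^{m-1}\varepsilon^{1+q_i}\frac{\Gamma(b/h+1+q_i/2)}{\Gamma(b/h-q_i/2)}.$$
In each quotient the two shifts of $b/h$ sum to $1$. By Stirling's series and the reflection symmetry of the Bernoulli polynomials, the quotient is $h^{-1-q_i}$ times an asymptotic series in $h^2$. So $\mathcal K_N$ has a complete expansion in nonnegative powers of $\tau$.

**Step 3: reduction to Proposition 7.** The zeros of $Z_{\rm out}(\varepsilon\,\cdot)$ are zeros of $g$. On $\mathcal S$ we therefore have $|\lambda^kw_k|\le(k-1)!R_m^k$ for all $k\ge2$. We also have $|\lambda w_1|\le2R_m\log^3L$. Consequently
$$\hat Z_{\rm out}(\varepsilon\phi)^\beta=\exp\Big(-b\sum_{k\ge1}\frac{w_k(\lambda\phi)^k}{k!}\Big)$$
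is holomorphic, and bounded above and below in modulus, on the disc $|\phi|\le(R_m\log^3L)^{-1}$.

The ratio of $|\phi_i|$ to this radius is at most $2R^{-1/(4m_0)}\log^3L$. By Cauchy's estimates, each factor $\hat Z_{\rm out}(\varepsilon\phi_i)^\beta$ can be replaced by a Taylor polynomial of fixed degree, with relative error $O(L^{-K_1})$. This Taylor polynomial is a polynomial in $\lambda\phi_i$ and finitely many $w_k$.

Next we truncate $H$. On $E_m$,
$$|H|\lesssim\varepsilon^{-mp}|F(J_N)|\,|Z_{\rm out}(0)|^{-p}.$$
Also $|Z_{\rm out}(\theta_i)|\asymp|Z_{\rm out}(0)|$ for $i\le m$, and the outer points have $\rho\ge\varepsilon/R_m$. So (4) and Lemma 4 show that $\mathbb E_N[|Z_{\rm out}(0)|^{-p};E_m]$ is polynomially bounded. By Cauchy–Schwarz, so is $\mathbb E_N[|H|^{1/2};E_m]$. We may therefore discard $E_m\cap\{|H|>L^a\}$ for a large fixed $a$.

After these replacements, the inner integral in (14) is a finite combination, with coefficients polynomial in $\lambda\boldsymbol\phi$, of terms
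$$\mu^q_{N-m}\big(\Phi_{\boldsymbol\phi}(\omega)P(w)\big),\qquad\Phi_{\boldsymbol\phi}=\big(\mathbf 1_{\mathcal S}\mathbf 1_{|H|\le L^a}H\big)(\boldsymbol\phi,\cdot).$$
Each term is polynomially bounded by (6). By Proposition 7, it is almost polynomial in $\tau$, uniformly in $\boldsymbol\phi$.

This property survives multiplication by $\mathcal K_N$, $\Theta$ and powers of $\lambda$. It survives integration in $\boldsymbol\phi$, because distance to the polynomials of a given degree is a seminorm. Summing over $m\le m_0$ proves Theorem 2. ∎

## 7. Proof of Theorem 1

### Polynomial bounds

**Lemma 8.** If $\mathbf p\in\Omega^X$, then $M_N^X(\mathbf p)$ is polynomially bounded for large $N$.

*Proof.* For smooth real functions $f,g$ with $g(0)\ne0$, put
$$F^Z(f)=\prod_k|f^{(k)}(0)|^{p_k},\qquad F^V(f)=\prod_k\Big(\max_{l\le k}|f^{(l)}(0)|\Big)^{p_k},$$
$$\langle g\rangle=|g(0)|^{-1}+\max_{k\le n}|g^{(k)}(0)|.$$

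*Reduction to $Z$.* Write $V(t)=W(e^{-it})$ and $W_k=(z\,d/dz)^kW$. By the Gauss–Lucas theorem, all $N$ zeros of $W_k$ lie in the closed unit disc. Hence $\operatorname{Re}(W_{k+1}(1)/W_k(1))\ge N/2$ whenever $W_k(1)\ne0$. So $|V^{(k)}(0)|$ is nondecreasing in $k$ when $N\ge2$.

The function $V(t)$ is a unimodular constant times $e^{-iNt/2}Z(t)$. By Leibniz's rule, $M_N^V(\mathbf p)$ and $\mathbb E_NF^V(Z)$ therefore agree within a factor $N^C$. It remains to bound $\mathbb E_NF^X(Z)$.

*A bound at fixed size.* We claim that there is $C_0>0$ such that, for every large $m$ and every deterministic $g$,
$$\mathbb E_mF^X(Zg)\le C_m\langle g\rangle^{C_0}.\tag{15}$$
For $X=V$, Leibniz's rule gives $F^V(Zg)\le C\langle g\rangle^{C_0}F^V(Z)$. So (15) follows from the definition of $\Omega^V$.

For $X=Z$, a factor with $p_k>0$ is at most $C_m\langle g\rangle^{p_k}$. We may therefore assume that all $p_k\le0$.

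Let $\mathcal T_m$ be the $(m+1)$-dimensional space of real functions in the span of $e^{i(k-m/2)t}$, $0\le k\le m$. The map
$$(s,\theta)\longmapsto sZ\in\mathcal T_m,\qquad1<s<2,\tag{16}$$
has bounded multiplicity and Jacobian $\text{const}\cdot s^m\Delta_\circ(\theta)$. To see this, write $sZ(t)=e^{-imt/2}a\prod_j(e^{it}-e^{i\theta_j})$ with $a=s\,i^me^{-i\sum\theta_j/2}$, and use the usual Jacobian from roots to coefficients.

For $m\ge n$, the linear map $T\mapsto(T^{(k)}(0))_{k\le n}$ from $\mathcal T_m$ to $\mathbb R^{n+1}$ is onto, by Vandermonde's determinant. For any exponents in $(-1,0]$ it follows that
$$\int F^Z(Zg)\Delta_\circ\,d\theta\lesssim\int_{[-C_m,C_m]^{n+1}}\prod_k\big|g(0)u_k+l_k(u_0,\dots,u_{k-1})\big|^{p_k}du\lesssim|g(0)|^{p}.$$
Here the $l_k$ are linear forms depending on $g$, and we integrate in the order $u_n,\dots,u_0$. The implied constants do not depend on $g$.

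For $\beta\ge1$ this proves (15), since $\Delta_\circ^\beta\le C_m\Delta_\circ$. For $\beta<1$, write $f=Zg$ and use Hölder's inequality:
$$\int F^Z(f)\Delta_\circ^\beta\,d\theta\le\Big(\int|f(0)|^{p_0}\prod_{k\ge1}|f^{(k)}(0)|^{p_k/\beta}\Delta_\circ\,d\theta\Big)^\beta\Big(\int|f(0)|^{p_0}d\theta\Big)^{1-\beta}.$$
The first integral was just bounded, as $p_k/\beta>-1$. The second is $C_m|g(0)|^{p_0}$, as $p_0>-1$. This proves (15).

*Passage to size $N$.* Choose $r>1$ with $r\mathbf p\in\Omega^X$, and take $C_0$ from (15) for $r\mathbf p$. In (4), single out the $m$ points nearest to $0$. They lie in $[-\rho,\rho]$, where $\rho$ refers to the outer points. Hölder's inequality and (15) with $g=Z_{\rm out}$ give
$$\mathbb E_NF^X(Z)\le C_mN^m\,\mathbb E_{N-m}\big[\|Z\|_\infty^{m\beta}\,\rho^{m(1-1/r)}\langle Z\rangle^{C_0}\big].$$
By Bernstein's inequality, $\langle Z\rangle\le|Z(0)|^{-1}+N^n\|Z\|_\infty$. Fix $m$ so large that Lemma 4 applies with $q=-2C_0$ and $M=2m(1-1/r)$. Cauchy–Schwarz and Lemma 2(iii) finish the proof. ∎

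### Part (c)

At fixed $N$ we have $F^V(Z)\le C_N\prod_k|Z^{(k)}(0)|^{\min(p_k,0)}$. Since $\Omega^Z$ is open, Lemma 8 gives $\Omega^Z\subset\Omega^V$.

Now let $N\ge\max(n,1)$. By Rolle's theorem and a rotation, some configuration of distinct points has $Z^{(k)}(0)=0$. At this configuration, (16) composed with $T\mapsto(T^{(l)}(0))_{l\le n}$ is a submersion.

Consequently, for $s$ uniform on $(1,2)$, the law of $(sZ^{(l)}(0))_{l\le n}$ dominates a multiple of Lebesgue measure on a cube centred on the hyperplane $u_k=0$. If $p_k\le-1$, then $\prod_l|u_l|^{p_l}$ is not integrable on this cube. Hence $M_N^Z(\mathbf p)=\infty$.

### Real exponents

Lemma 8 at $r\mathbf p$, with $r>1$ close to $1$, verifies the hypothesis of Theorem 2 for the following choices.

- For $Z$, take $F(u)=\prod_k|u_k|^{p_k}$ and $c=p/\beta$.
- For $V$, take $F(u)=\prod_k\big|\sum_{l\le k}\binom kl(-i/2)^{k-l}u_l\big|^{p_k}$ and $c=0$.

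In both cases set $F=0$ where one of the linear forms vanishes, which is a null event. Together with (2), Theorem 2 gives (b) and the expansion in (a) for real $\mathbf p$.

### Positivity

Let $k(\mathbf p)\in\{0,1,\dots,\infty\}$ be the index of the first nonzero coefficient in (a). Then
$$E(\mathbf p):=\lim_{N\to\infty}\frac{\log M_N^X(\mathbf p)}{\log N}=\frac{p^2}{2\beta}+d-k(\mathbf p).$$
By Hölder's inequality, the open set $\Omega^X$ is convex and $E$ is convex on it. Since $E(0)=0$ and $E<\infty$, the function $E$ never equals $-\infty$. It is therefore continuous.

So the integer-valued function $k$ is constant, and $k(0)=0$. Thus $c_0^X\ne0$. The moments are positive, so $c_0^X>0$.

### Complex exponents

Put $\mathbf p(z)=\operatorname{Re}\mathbf p+z\operatorname{Im}\mathbf p$, and let $p(z)$, $d(z)$ be the corresponding sums. For small $\delta>0$, consider the rectangle $|\operatorname{Re}z|\le\delta$, $0\le\operatorname{Im}z\le2$. By Lemma 8 and Hölder's inequality, the functions
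$$f_N(z)=N^{-p(z)^2/(2\beta)-d(z)}M_N^X(\mathbf p(z))$$
are holomorphic and uniformly $O(N^C)$ there, for some $C\ge0$.

Fix $K$. Interpolate $N\mapsto f_N(z)$ by a polynomial in $1/N$ of degree less than $K$, at $K$ integers in $[L,4L]$ of spacing $\asymp L$. Let $\mathcal R_{L,N}(z)$ be the interpolation error at $N\in[L,4L]$. It is holomorphic and $O_K(L^C)$.

For each real $z\in[-\delta,\delta]$, the real case gives $\sup_{L,N}L^K|\mathcal R_{L,N}(z)|<\infty$. Let $2\vartheta>0$ be the harmonic measure of $[-\delta,\delta]$ seen from $i$ in the rectangle. By countable additivity, this supremum is bounded on a closed subset of harmonic measure at least $\vartheta$. The two-constants theorem gives
$$\mathcal R_{L,N}(i)=O(L^{C-\vartheta K}).$$
Neither $C$ nor $\vartheta$ depends on $K$. Hence $f_N(i)$ is almost polynomial in $1/N$, and Lemma 1 completes the proof of Theorem 1. ∎
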